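\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{On interpretable groups in fields with generic derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\numberwithin{equation}{section}
\newcommand{\U}{\mathcal U}
\newcommand{\Ueq}{\mathcal U^{\mathrm{eq}}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\jet}{\nabla_{\omega}}

\begin{document}
\maketitle

\begin{abstract}
We study groups interpretable in a field with finitely many generic derivations, commuting or not. The underlying structure is either algebraically bounded of characteristic $0$ or o-minimal, and the groups may be infinite-dimensional. We prove that every such group is definably isomorphic to $\{g\in G:\nabla g\in H\}$, where $G$ and a subgroup $H$ of its prolongation are interpretable without the derivations. If the group is definable, then $G$ can be chosen definable.

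We also show that generic derivations create no new imaginaries, which proves a conjecture of Fornasiero and Terzo. Finally we determine the infinite fields interpretable in an o-minimal field with one generic derivation.
\end{abstract}

\section{Introduction}

Our purpose is to describe all groups interpretable in a field with generic derivations in terms of groups interpretable in the field alone. Peterzil, Pillay and Point \cite{PPP} proved that a finite-dimensional group definable in a closed ordered differential field embeds definably in a semialgebraic group, and extended this to three wider classes of fields with one generic derivation. We remove the hypothesis of finite dimension in all three classes, allow several derivations and quotients, and identify the image of the embedding.

The argument has three stages. In Section 3 we approximate definable sets by sets definable without the derivations, and deduce the result on imaginaries. In Section 4 we find coordinates on a given group in which its operations do not involve the derivations. In Section 5 we construct the ambient group and find the equations of the given group inside it.

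Here is the setting. Let $T$ be a complete theory of fields of characteristic $0$ in a language $L$ containing the language of rings. After Morleyizing, $T$ is model complete. We assume one of the following.
\begin{itemize}
\item[(A)] $T$ is \emph{algebraically bounded}: in every model, $\acl_L(B)$ consists of the elements algebraic over the field generated by $B\cup\dcl_L(\emptyset)$.
\item[(B)] $T$ is an o-minimal expansion of the theory of real closed fields.
\end{itemize}
In both cases $T$ is geometric (see \cite{JY} for (A)). Case (A) contains contexts (i) and (iii) of \cite{PPP}, and includes real closed, $p$-adically closed, pseudofinite and henselian valued fields of characteristic $0$. Case (B) is their context (ii). In case (B), ``derivation'' always means a derivation that satisfies the chain rule for all $\emptyset$-definable $C^1$-functions, as in \cite{FK}.

Let $\Delta=\{\partial_1,\dots,\partial_\ell\}$ and $L_\Delta=L\cup\Delta$. We either require the derivations to commute (the \emph{commuting case}) or impose no relation between them (the \emph{free case}).

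\begin{Fact}\label{companion}
In each of these cases, the theory of models of $T$ equipped with derivations $\Delta$ has a model companion $T_\Delta$.
\end{Fact}

This is due to Fornasiero and Terzo \cite{FT} in case (A), and to Fornasiero and Kaplan \cite{FK} and Fornasiero, Kaplan and Matthews \cite{FKM} in case (B).

An $L$-interpretable group $G$ has a prolongation $\tau G$. This is an $L$-interpretable group with a projection onto $G$ and an $L_\Delta$-definable homomorphic section $\nabla:G\to\tau G$, which records an element together with its first derivatives. It is constructed in Section 5, and generalizes the shifted tangent bundle. In the following statement, a group is \emph{definable} if its underlying set is a definable subset of some $K^n$.

\begin{Theorem}\label{main}
Let $(K,\Delta)\models T_\Delta$ and let $\Gamma$ be a group interpretable in $(K,\Delta)$.
\begin{itemize}
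\item[(i)] There are a group $G$ interpretable in the $L$-structure $K$, and an $L$-definable subgroup $H$ of $\tau G$ projecting onto $G$, such that $\Gamma$ is definably isomorphic to
$$\{g\in G:\nabla g\in H\}.$$
If $\Gamma$ is defined over a definably closed $k\subseteq K$, then $G$, $H$ and the isomorphism can be defined over $k$.
\item[(ii)] If $\Gamma$ is definable, then, using parameters from $K$, the group $G$ can be chosen definable in the $L$-structure $K$.
\end{itemize}
\end{Theorem}

Conversely every group of the displayed form is interpretable in $(K,\Delta)$, so (i) characterizes the interpretable groups. Subgroups and homomorphisms are described in Corollary \ref{homs}. To handle quotients we prove:

\begin{Theorem}\label{EI}
Every imaginary of a model of $T_\Delta$ is interdefinable with an imaginary of its reduct to $L$. In particular, if $T$ has full, weak or geometric elimination of imaginaries, then so does $T_\Delta$.
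\end{Theorem}

The transfer of geometric elimination of imaginaries is Conjecture 3.7 of \cite{FT2}, recorded as open in \cite{FKM}. Theorem \ref{EI} was known in case (B) \cite{FK,FKM} and for certain topological fields \cite{CKP}. As an application of Theorem \ref{main} we obtain:

\begin{Theorem}\label{fields}
In case (B), with one derivation, let $(K,\partial)\models T_\Delta$ have field of constants $C$. Every infinite field interpretable in $(K,\partial)$ is definably isomorphic to $K$, $K[i]$, $C$ or $C[i]$.
\end{Theorem}

We now compare Theorem \ref{main} with earlier work. For differentially closed fields the embedding theorem is due to Pillay \cite{Pillay97}. The closest result to ours is that of Pillay, Point and Rideau-Kikuchi \cite{PPR}: in case (A), with commuting derivations, every \emph{definable} group embeds in an $L$-\emph{interpretable} group. They note that their theorem leaves out the o-minimal case, and that it does not give a definable $G$, as \cite{PPP} does in finite dimension. Theorem \ref{main} settles both points. It also covers interpretable groups and the free case, and it gives the image exactly. An exact description was obtained in \cite{PPP2} for finite-dimensional groups and one derivation, over o-minimal and $p$-adically closed fields; there $H$ is the graph of a section. Point \cite{Point} treats finite-dimensional groups over certain dp-minimal fields, which need not satisfy (A) or (B). We do not address such fields, nor type-definable groups.

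Several ingredients are borrowed. Lemma \ref{amalg}, and the commuting algebraically bounded case of Proposition \ref{thick}, follow \cite{PPR}. The induction proving Theorem \ref{EI} is that of \cite{CKP}, with a substitute for topological closure. Germs of two-sided translations are a standard way to obtain finite-dimensional quotients of a group in infinitely many variables (compare \cite{Pillay97,HRK}). Proposition \ref{envelope} is a group chunk theorem in the manner of \cite{Weil} and \cite[Sections 4 and 5]{PPP}, and Lemma \ref{closure} adapts an argument from \cite{PPP2}. There are two main new points. The first is a notion of generic element defined at a finite order (Proposition \ref{generics}), which replaces the Morley rank used in \cite{PPR}. The second is the use of a prolongation to remove imaginaries from the coordinates (Proposition \ref{normal}).

\section{Preliminaries}

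We work in a saturated model $(\U,\Delta)$ of $T_\Delta$. We write $\Ueq$ for the imaginaries of the \emph{$L$-structure} $\U$. A \emph{sort} is a finite product of sorts of $\Ueq$. Tuples from $\U$, and subsets of the sorts $\U^n$, are called \emph{real}.

Fix a small differential subfield $k\supseteq\dcl_L(\emptyset)$ and work over it. Thus ``$L$-definable'' and ``$\Delta$-definable'' mean definable over $k$ in $L$ and in $L_\Delta$, unless further parameters are mentioned. The notions $\acl$, $\dcl$, $\tp$, $\equiv$, dimension, independence and conjugacy refer to $L$, over $k$. Their counterparts in $L_\Delta$ carry a $\Delta$. A \emph{model} is a small elementary substructure of $(\U,\Delta)$ containing $k$. Definable maps are made total by assigning default values.

\begin{Fact}\label{der}
Let $M\subseteq N$ be $L$-elementary substructures of $\U$ containing $k$.
\begin{itemize}
\item[(i)] Two derivations $N\to\U$ that agree on a set $B\supseteq k$ agree on $\acl(B)$. The commutator of two derivations of $N$ is a derivation.
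\item[(ii)] A derivation of $M$ extends to $N$, with arbitrary prescribed values on a basis of $N$ over $M$.
\item[(iii)] Let $a,b$ be finite real tuples with $b\in\acl(a)$, and let $\partial\in\Delta$. There are $\psi\in\tp(a,b)$ and an $L$-definable map $h$ such that $\partial b'=h(a',b',\partial a')$ whenever $\psi(a',b')$ holds.
\end{itemize}
\end{Fact}
\noindent{\em Explanation.} Parts (i) and (ii) are classical in case (A); for case (B) see \cite{FK}. For (iii), in case (A) differentiate minimal polynomials. In case (B) write $b$ as the value of a $\emptyset$-definable function at an independent tuple from $a\cup k$, near which that function is $C^1$. \qed

\medskip
The next lemma lets us treat imaginaries in the same way as real tuples.

\begin{Lemma}\label{realpart}
Each sort carries an $L$-definable map $c$ to a real sort, equal to the identity on $\U$ and computed coordinatewise on tuples, with the following property. If a real set $X$ is $L$-definable over $e$, then $\dim(b/c(e))\le\dim X$ for all $b\in X$.
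\end{Lemma}
\begin{proof}
Let $\pi$ be the quotient map from a real sort onto the given sort, and let $D_e=\pi^{-1}(e)$. For each $e$, the set $D_e$ lies in a set of the same dimension which is defined over a real tuple from $\dcl(e)$. In case (B) this follows from elimination of imaginaries. In case (A) take the Zariski closure of $D_e$ and its field of definition. Dimension is definable, so by compactness finitely many $L$-definable maps provide such tuples for all $e$. Let $c$ be their concatenation. Then $\dim(a/c(e))\le\dim D_e$ for all $a\in D_e$, and this property passes to products of sorts.

Given $b\in X$, choose $a\in D_e$ with $\dim(a/b,c(e))\geq\dim D_e$. Then $a$ and $b$ are independent over $c(e)$. As $X$ is defined over $a$, we get $\dim(b/c(e))=\dim(b/c(e),a)\le\dim X$.
\end{proof}

For $e$ and $B$ in $\Ueq$ put $\dim(e/B)=\dim(c(e)/c(B))$. For $X$ an $L$-definable subset of a sort, with parameters, put $\dim X=\dim c(X)$, where $\dim\emptyset=-\infty$. (Compare \cite{Gagelman}.) Independence and generic points are defined from this dimension as usual. A set of dimension $0$ may be infinite, but the following familiar properties hold and will be used freely.
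\begin{itemize}
\item Dimension is additive and definable in families. Independence is symmetric and transitive. The condition $\dim(e/b)\ge j$ is type-definable in $(e,b)$.
\item If $X$ is $L$-definable over $B$, then $\dim X=\max_{e\in X}\dim(e/B)$. In particular $\dim(e/B)=0$ when $e\in\acl(B)$.
\item (Extension.) Every small tuple has a conjugate over $B$ which is independent over $B$ from any given small set.
\end{itemize}
The first item is inherited from the real sorts. The second follows from Lemma \ref{realpart}, and the third follows from the second by compactness.

Let $\theta$ range over words in $\Delta$, taken up to order in the commuting case. For $n\le\omega$, the \emph{$n$-jet} of $e$ is
$$\nabla_n e=\big(e,(\theta c(e))_{|\theta|\le n}\big).$$
For real $e$ we omit the repeated first entry. Up to repetition of coordinates, $\nabla_n\nabla_m e$ is $\nabla_{n+m}e$. Tuples are \emph{$\Delta$-independent} if their $\omega$-jets are independent.

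\begin{Lemma}\label{chain}
For every $L$-definable map $f$ between sorts and every $n<\omega$, there is an $L$-definable map $f_n$ with $\nabla_nf(e)=f_n(\nabla_ne)$ for all $e$.
\end{Lemma}
\begin{proof}
We have $c(f(e))\in\acl(c(e))$. So for $n=1$, Fact \ref{der}(iii) gives a map that works on some $L$-definable set containing any given $e$. Finitely many of these sets cover the sort, and we patch the maps. The general case follows by iteration.
\end{proof}

\begin{Lemma}\label{amalg}
Let $M$ be a model and let $A\supseteq k$ be a differential subfield of $M$. Let $N\supseteq A$ be a small $L$-elementary substructure of $\U$, independent from $M$ over $A$. Let $\Delta'$ be derivations of $N$, commuting in the commuting case, that agree with $\Delta$ on $A$. Then some $L$-automorphism $\rho$ of $\U$ over $M$ restricts to an embedding of $(N,\Delta')$ into $(\U,\Delta)$.
\end{Lemma}
\begin{proof}
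Take a small $L$-elementary substructure $N_1\supseteq M\cup N$. A basis $I$ of $N$ over $A$ extends to a basis $I\cup J$ of $N_1$ over $M$. Define derivations of $N_1$ to be $\Delta$ on $M$, $\Delta'$ on $I$, and $0$ on $J$. By Fact \ref{der}(i) they agree with $\Delta'$ on $N$. In the commuting case their commutators vanish on $M\cup I\cup J$, hence everywhere. The resulting structure embeds in a model of $T_\Delta$, which is an elementary extension of $M$. By saturation it embeds in $(\U,\Delta)$ over $M$. This embedding is $L$-elementary, so it extends to an $L$-automorphism.
\end{proof}

\begin{Proposition}\label{basic}
Let $e$ be a finite tuple from $\Ueq$.
\begin{itemize}
\item[(i)] If $\jet e\equiv\jet e'$, then $e\equiv^\Delta e'$.
\item[(ii)] Suppose $u\equiv\nabla_ne$ and $u$ is independent from a small set $B$. Then there is $e'\equiv^\Delta e$, $\Delta$-independent from $B$, with $\nabla_ne'\equiv_Bu$.
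\item[(iii)] $\dcl_\Delta(e)\cap\Ueq=\dcl(\jet e)$.
\end{itemize}
\end{Proposition}
\begin{proof}
Let $M_0$ be a model with $e\in M_0^{\mathrm{eq}}$. In each part we choose a model $M$, a field $A$ and an $L$-automorphism $\sigma$ over $k$, and apply Lemma \ref{amalg} to $N=\sigma M_0$ with $\Delta'=\sigma\Delta\sigma^{-1}$. The resulting map $\rho\sigma$ is an $L_\Delta$-embedding on $M_0$, so it is $L_\Delta$-elementary there by model completeness.

(i) Take $e'\in M^{\mathrm{eq}}$ and $A=k(\jet c(e'))$. By extension, choose $\sigma$ sending $\jet e$ to $\jet e'$, with $\sigma M_0$ independent from $M$ over $A$. Then $\rho\sigma e=e'$.

(ii) Take $B\subseteq M^{\mathrm{eq}}$ and $A=k$. Conjugating over $B$, we may assume that $u$ is independent from $M$. Choose $\sigma$ sending $\nabla_ne$ to $u$, with $\sigma M_0$ independent from $M$. Then $e'=\rho\sigma e$ works.

(iii) Let $f\in\dcl_\Delta(e)\cap\Ueq$. Take $M=M_0$ and $A=k(\jet c(e))$. Suppose $\sigma$ fixes $\jet e$ and $\sigma M$ is independent from $M$ over $A$. Then $\rho\sigma$ fixes $e$, hence $f$, and so $\sigma f=\rho^{-1}f=f$. Since such a $\sigma$ exists, $\dim(f/A)=0$. By extension, every conjugate of $f$ over $\jet e$ is therefore of the form $\sigma f$ for such a $\sigma$. So $f\in\dcl(\jet e)$. The other inclusion is clear.
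\end{proof}

By (i) and compactness, every $\Delta$-definable subset of a sort has the form $\{e:\nabla_ne\in X\}$ with $X$ $L$-definable and $n$ finite. We then say that it has \emph{order at most $n$}. By (i), (iii) and compactness, every $\Delta$-definable map between sorts has the form $F\circ\nabla_n$ with $F$ $L$-definable. Repeated use of (ii) gives:

\begin{Corollary}\label{transfer}
Suppose $u_1,\dots,u_j$ are independent and $u_i\equiv\nabla_{n_i}e_i$ for each $i$. Then $(u_1,\dots,u_j)\equiv(\nabla_{n_1}e'_1,\dots,\nabla_{n_j}e'_j)$ for some $\Delta$-independent tuples $e'_i\equiv^\Delta e_i$.
\end{Corollary}

\section{Hulls and imaginaries}

For a $\Delta$-definable subset $Z$ of a sort, let $\widetilde Z$ be the set of conjugates of points of $Z$. It is type-definable in $L$. A conjugation-invariant set $P$ is \emph{thick at} $a\in P$ if $a$ is a generic point of an $L$-definable set all of whose generic points lie in $P$.

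\begin{Lemma}\label{proj}
If $P$ is thick at $a$ and $f$ is $L$-definable, then $f(P)$ is thick at $f(a)$.
\end{Lemma}
\begin{proof}
Let $Y$ witness thickness at $a$, and let $j=\dim(a/f(a))$. Choose an $L$-definable $Y'$ with generic point $f(a)$ such that $\dim(Y\cap f^{-1}(y))\ge j$ for all $y\in Y'$. By additivity, every generic point of $Y'$ is the image of a generic point of $Y$.
\end{proof}

\begin{Proposition}\label{thick}
For every $\Delta$-definable $Z$, the set $\widetilde Z$ is thick at each of its points.
\end{Proposition}
\begin{proof}
It suffices to treat a point $a\in Z$. By Lemma \ref{proj}, applied to a quotient map, we may assume that $Z$ is real.

\emph{Case (B).} Write $a=f(a_0)$ with $a_0$ an independent tuple and $f$ $L$-definable. By Lemma \ref{proj} we may replace $Z$ by $f^{-1}(Z)$, and so assume that $a$ is generic in $\U^d$. By saturation, the set of conjugates of any generic point of $\U^d$ is open. Every open box consisting of conjugates of $a$ contains a point generic over the corners of the box, so it meets $Z$ by Proposition \ref{basic}(ii). Thus all conjugates of $a$ lie in the topological closure of $Z$, which is $\Delta$-definable. By compactness this closure contains an $L$-definable set $Y\ni a$. If $y$ is generic in $Y$, its conjugates form an open subset of the closure of $Z$, so one of them lies in $Z$.

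\emph{Case (A).} Write $Z=\{x:\nabla_sx\in X\}$ with $s\geq1$. In the commuting case take $s$ so large that $k(\jet a)$ is purely transcendental over $k(\nabla_sa)$. This is a classical fact, proved in \cite[Section 1]{PPR}. (In an orderly ranking, once a derivative is algebraic over its predecessors, each of its proper derivatives is rational in its own predecessors. Dickson's lemma then bounds $s$.)

Let $Y$ be the set of points of $X$ on the algebraic locus of $\nabla_sa$ over $k$, and let $v$ be generic in $Y$. Then $\nabla_sa\mapsto v$ defines a field embedding $\iota$ of $k(\nabla_sa)$ into $\U$ over $k$.

In the commuting case, extend $\iota$ to $k(\jet a)$ and transport $\Delta$ to the image. Extend these derivations to commuting derivations $\Delta'$ of a small $L$-elementary substructure $N$, by sending a transcendence basis to $0$. In the free case, transport the derivations $k(\nabla_{s-1}a)\to k(\nabla_sa)$ by $\iota$, and extend them arbitrarily to such an $N$.

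In both cases $v$ is the $s$-jet of $\iota(a)$ for $\Delta'$. Conjugate $N$ so that it is independent from some model, and apply Lemma \ref{amalg} with $A=k$. This gives $v\equiv\nabla_sa'$ for some $a'$, and $a'\in Z$ because $v\in X$. So $\widetilde{\nabla_sZ}$ is thick at $\nabla_sa$, and Lemma \ref{proj} finishes the proof.
\end{proof}

\begin{Definition}
For nonempty $\Delta$-definable $Z$, put $\dim Z=\max_{z\in Z}\dim(z)$. A \emph{hull} of $Z$ is an $L$-definable set whose generic points are exactly the points of $\widetilde Z$ of dimension $\dim Z$.
\end{Definition}

Hulls exist. Indeed, the points of $\widetilde Z$ of dimension $\dim Z$ form a type-definable set, which is covered by finitely many of the sets witnessing thickness at these points. Their union is a hull. By Proposition \ref{basic}(ii), enlarging $k$ does not change $\dim Z$, and a hull remains a hull. Consequently two hulls of a real set $Z$, even over different parameters, differ by a set of dimension less than $\dim Z$.

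\begin{proof}[Proof of Theorem \ref{EI}]
Let $X$ be a real set definable with parameters in $(\U,\Delta)$, and choose $k$ to contain the parameters. Suppose $X$ has order at most $n$. Keeping $n$ fixed, we show by induction on $d=\dim\nabla_nX$ that $X$ has a code in $\Ueq$. The empty set needs no code.

Let $Y=\phi(\U,b)$ be a hull of $\nabla_nX$, where $\phi$ is an $L$-formula without parameters and $b\in k$. Put
\begin{align*}
Q&=\{b':\dim(\phi(\U,b')\triangle Y)<d\},\\
Y^*&=\{y:\dim\{b'\in Q:\phi(y,b')\}=\dim Q\}.
\end{align*}
Both sets are $L$-definable. An automorphism of $(\U,\Delta)$ which preserves $X$, whether or not it fixes $k$, takes $Y$ to another hull of $\nabla_nX$. So it preserves $Q$ and $Y^*$.

Suppose $\dim(y)\ge d$. If $b'$ is generic in $Q$ over $y$, then $\dim(y/b')\ge d$ by symmetry, so $\phi(y,b')$ holds if and only if $y\in Y$. Hence $y\in Y^*$ if and only if $y\in Y$.

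Let $X^*=\{a:\nabla_na\in Y^*\}$, and suppose $\dim(\nabla_na)\ge d$. Since $Y$ is a hull and $X$ has order at most $n$, we have $a\in X$ if and only if $\nabla_na\in Y$. By the previous paragraph this is equivalent to $a\in X^*$. So $X\triangle X^*$ has order at most $n$, and its set of $n$-jets has dimension less than $d$. By induction it has a code $e\in\Ueq$. An automorphism of $(\U,\Delta)$ preserves $X$ if and only if it preserves both $Y^*$ and $X\triangle X^*$. So $e$, together with the code of $Y^*$ in $\Ueq$, is a code for $X$.
\end{proof}

By compactness, every group interpretable in $(\U,\Delta)$ over $k$ is therefore $\Delta$-definably isomorphic to a group whose underlying set is a $\Delta$-definable subset of a sort.

\section{Removing the derivations from the group law}

Let $\Gamma$ be a $\Delta$-definable group contained in a sort. For $w=(x,y)\in\Gamma^2$ and $a\in\Gamma$ write $w*a=xay$. Fix $r$ such that $xy$, $xay$ and $x^{-1}ay^{-1}$ are $L$-definable functions of the $r$-jets of their arguments. By Lemma \ref{chain} there is an $L$-definable map $\Phi$ such that, for all $w$ and $a$,
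\begin{equation}\label{orders}
\begin{gathered}
\nabla_{3r}(w*a)=\Phi(\nabla_{4r}w,\nabla_{4r}a),\\
\nabla_{2r}a\in\dcl\big(\nabla_{3r}w,\nabla_{3r}(w*a)\big).
\end{gathered}
\end{equation}

Translations need not preserve the dimension of a jet. We compensate by minimizing that dimension over all independent translates.

\begin{Proposition}\label{generics}
There is a nonempty set $\mathcal G\subseteq\Gamma$, closed under $\equiv^\Delta$, with the following properties.
\begin{itemize}
\item[(i)] If $a\in\mathcal G$ and $w\in\Gamma^2$ is $\Delta$-independent from $a$, then $w*a\in\mathcal G$, and $\nabla_{2r}(w*a)$ is independent from $\jet w$.
\item[(ii)] There are $L$-definable sets $Y_1,\dots,Y_s$ such that the conjugates of the jets $\nabla_{2r}a$, for $a\in\mathcal G$, are exactly the points generic in some $Y_i$.
\end{itemize}
\end{Proposition}
\begin{proof}
Let $V$ and $W$ be the sets of conjugates of points of $\nabla_{4r}\Gamma$ and of $\nabla_{4r}(\Gamma^2)$ respectively. For $v\in V$ define
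$$\delta(v)=\min\{\dim(\Phi(p,v)/p):p\in W\text{ is independent from }v\}.$$
This function is bounded and invariant under conjugation. Let $\alpha$ be its maximum, and let $V^*=\{v\in V:\delta(v)=\alpha\}$. Write $\delta(a)$ for $\delta(\nabla_{4r}a)$, and put $\mathcal G=\{a\in\Gamma:\delta(a)=\alpha\}$.

If $w$ is $\Delta$-independent from $a$, then
$$\dim(\nabla_{3r}(w*a)/\jet w)=\dim(\nabla_{3r}(w*a)/\nabla_{4r}w)\ge\delta(a).$$
By extension and Proposition \ref{basic}(ii), equality holds for some $w$ that is $\Delta$-independent from $a$ together with any prescribed small set.

\smallskip
\emph{Proof of (i).} Put $a'=w*a$. Choose $w'$, $\Delta$-independent from $(a,w)$, at which $\delta(a')$ is attained. Let $z=\nabla_{3r}(w'*a')$. We have $w'*a'=w''*a$ for some $w''\in\dcl_\Delta(w,w')$, and $a$ is $\Delta$-independent from $(w,w')$. Therefore
$$\alpha\ge\delta(a')=\dim(z/\jet w')\ge\dim(z/\jet(w,w'))=\dim(z/\jet w'')\ge\alpha.$$
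So $a'\in\mathcal G$, and $z$ is independent from $\jet w$ over $\jet w'$. By \eqref{orders}, $\nabla_{2r}a'$ is also independent from $\jet w$ over $\jet w'$. Since it is independent from $\jet w'$, it is independent from $\jet w$.

\smallskip
\emph{Proof of (ii).} Let $\bar v$ be the truncation of $v\in V$ to order $2r$.

\smallskip\noindent
\emph{Claim 1.} For each $v\in V$ there is $\phi_v\in\tp(v)$ such that every $v'\in V$ satisfying $\phi_v$ has
$$\delta(v')-\dim(\bar v')\le\delta(v)-\dim(\bar v)\quad\text{and}\quad\dim(\bar v')\le\dim(\bar v).$$

Choose $p$ at which $\delta(v)$ is attained, and let $j=\dim(\Phi(p,v)/p,\bar v)$. By \eqref{orders} and Corollary \ref{transfer}, $\bar v\in\dcl(p,\Phi(p,v))$. Hence $\delta(v)=\dim(\bar v)+j$. Take $\chi\in\tp(p,v)$ such that $\chi(p',v')$ implies $\dim(\Phi(p',v')/p',\bar v')\le j$ and $\dim(\bar v')\le\dim(\bar v)$. By Proposition \ref{thick}, some $Y$ witnesses that $W$ is thick at $p$. Let $\phi_v(v')$ say that
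$$\dim\{p'\in Y:\chi(p',v')\}=\dim Y.$$
This holds of $v$. If it holds of $v'$, take $p'$ generic in $Y$ over $v'$ with $\chi(p',v')$. Then $p'\in W$ and $p'$ is independent from $v'$, so $\delta(v')\le\dim(\bar v')+j$. This proves Claim 1.

In particular $\phi_v(v')$ implies $\delta(v')\le\delta(v)$, so $V^*$ is type-definable. Moreover, if $v,v'\in V^*$ and $\phi_v(v')$ holds, then $\dim(\bar v')=\dim(\bar v)$.

\smallskip\noindent
\emph{Claim 2.} $V^*$ is thick at each of its points.

Let $v\in V^*$, let $Y$ witness that $V$ is thick at $v$, and put $D=\dim Y$. By additivity, a point $v'\in Y$ is generic with $\delta(v')<\alpha$ if and only if there is $p\in W$ with
$$\dim(v'/p)\ge D\quad\text{and}\quad\dim(v'/p,\Phi(p,v'))>D-\alpha.$$
These conditions are type-definable in $(p,v')$, so the set of such $v'$ is type-definable. It does not contain $v$, so we can shrink $Y$ around $v$ to avoid it. This proves Claim 2.

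\smallskip
By Claim 2 and Lemma \ref{proj}, for each $v\in V^*$ there is an $L$-definable set $Y_v$ with generic point $\bar v$, all of whose generic points are truncations of points of $V^*$. Finitely many of the formulas $\phi_v(v')\wedge\bar v'\in Y_v$ cover $V^*$. If $v'\in V^*$ satisfies such a formula, then $\dim(\bar v')=\dim(\bar v)$, so $\bar v'$ is generic in $Y_v$. The corresponding finitely many sets $Y_v$ are as required.
\end{proof}

\begin{Proposition}\label{normal}
$\Gamma$ is $\Delta$-definably isomorphic to a group $\Gamma'$, contained in a sort, such that:
\begin{itemize}
\item[(a)] multiplication and inversion in $\Gamma'$ are restrictions of $L$-definable maps;
\item[(b)] the set $\Gamma'$ has order at most $1$;
\item[(c)] if $\Gamma$ is real, so is $\Gamma'$.
\end{itemize}
\end{Proposition}
\begin{proof}
For $j\le2r$, call $\xi$ a \emph{generic $j$-jet over $B$} if it is independent from $B$ and conjugate to $\nabla_ja$ for some $a\in\mathcal G$. Call a pair $(\xi,\eta)$ generic over $B$ if $\xi$ is generic over $B$ and $\eta$ is generic over $B\xi$. By extension, a generic pair of $r$-jets is the truncation of a generic pair of $2r$-jets. So by Proposition \ref{generics}(ii) and definability of dimension, for each $L$-formula $\phi$ the condition
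\begin{center}
``$\phi(\xi,\eta,u)$ holds for all pairs $(\xi,\eta)$ of $r$-jets generic over $u$''
\end{center}
is $L$-definable in $u$. By extension, it is unchanged if we ask for genericity over a larger small set.

Choose $L$-definable maps $F$, $\mu$ and $(u,v)\mapsto u\cdot v$ such that, for $x,a,y\in\Gamma$,
\begin{gather*}
xay=F(\nabla_rx,\nabla_ra,\nabla_ry),\qquad xy=\mu(\nabla_rx,\nabla_ry),\\
\nabla_r(xy)=\nabla_{2r}x\cdot\nabla_{2r}y.
\end{gather*}
Longer jets will be truncated as necessary. Define $u\sim u'$ to mean that $F(\xi,u,\eta)=F(\xi,u',\eta)$ for all pairs $(\xi,\eta)$ generic over $u,u'$. This is an $L$-definable equivalence relation. Let $\beta(g)\in\Ueq$ be the class of $\nabla_rg$.

The map $\beta$ is injective. For if $\beta(g)=\beta(h)$, choose $x,y\in\mathcal G$ so that $x$, $y$ and $(g,h)$ are $\Delta$-independent. Then $xgy=xhy$.

\smallskip\noindent
\emph{Claim.} Let $g,h,g',h'\in\Gamma$, and let $\sigma$ be an $L$-automorphism over $k$ with $\sigma\beta(g)=\beta(g')$ and $\sigma\beta(h)=\beta(h')$. Then $\sigma\beta(gh)=\beta(g'h')$.

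Put $(u_0,v_0)=(\nabla_{2r}g',\nabla_{2r}h')$ and $(u_1,v_1)=\sigma(\nabla_{2r}g,\nabla_{2r}h)$. Then $u_0\sim u_1$ and $v_0\sim v_1$, and we must show $u_0\cdot v_0\sim u_1\cdot v_1$. Let $(\xi,\eta)$ be a pair of $2r$-jets generic over $B=\{u_0,u_1,v_0,v_1\}$.

By Corollary \ref{transfer} and Proposition \ref{generics}(i), $\xi\cdot u_i$ is a generic $r$-jet over $u_i$. Since $\xi$ is independent from $B\eta$, the jet $\xi\cdot u_i$ is in fact generic over $B\eta$. Likewise $v_j\cdot\eta$ is generic over $B\xi$. So each of the triples $(\xi,u_i,v_j\cdot\eta)$ and $(\xi\cdot u_i,v_j,\eta)$ is independent. By Corollary \ref{transfer}, each is conjugate to a triple of jets of elements of $\Gamma$. Associativity in $\Gamma$ gives
$$F(\xi,u_i,v_j\cdot\eta)=\mu(\xi\cdot u_i,v_j\cdot\eta)=F(\xi\cdot u_i,v_j,\eta).$$
Call this element $E_{ij}$. The left side does not depend on $i$, because $u_0\sim u_1$. The right side does not depend on $j$, because $v_0\sim v_1$. Hence $E_{00}=E_{11}$. Finally, $(u_i,v_i)$ is conjugate to the jet of a pair from $\Gamma^2$. Corollary \ref{transfer}, applied to $\xi$, $(u_i,v_i)$, $\eta$, therefore gives $E_{ii}=F(\xi,u_i\cdot v_i,\eta)$. The Claim follows.

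\smallskip
The set of conjugates of triples $(\beta(g),\beta(h),\beta(gh))$ is type-definable in $L$, and by the Claim it is the graph of a function. By compactness this function is the restriction of an $L$-definable map. Put $\beta_1(g)=(\beta(g),\beta(g^{-1}))$. Then the group $\Gamma_1=\beta_1(\Gamma)$ satisfies (a).

Choose $q$ such that $\beta_1(g)$ is an $L$-definable function of $\nabla_qg$. The map $\beta_1(g)\mapsto\nabla_qg$ is $\Delta$-definable. So we can choose $s$ such that $\nabla_qg$ is an $L$-definable function of $\nabla_s\beta_1(g)$, and such that $\Gamma_1$ has order at most $s$. Put $\Gamma_2=\nabla_s\Gamma_1$. This group satisfies (a) by Lemma \ref{chain}. It also satisfies (b). Indeed, membership of $(z,(z_\theta)_{|\theta|\le s})$ in $\Gamma_2$ is expressed by an $L$-formula together with the equations $\partial z_\theta=z_{\partial\theta}$, for $\partial\in\Delta$ and $|\theta|<s$.

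Finally suppose $\Gamma$ is real. The only imaginary entry of $\nabla_s\beta_1(g)$ is its first entry, $\beta_1(g)$. Replace that entry by $\nabla_qg$. By the choice of $q$ and $s$, this is a bijection from $\Gamma_2$ onto a real set, given in both directions by $L$-definable maps. Such a bijection preserves (a), and it preserves (b) by Lemma \ref{chain}.
\end{proof}

\section{Constructing the groups $G$ and $H$}

An $L$-definable group will now be allowed to lie in any sort. A $\Delta$-definable subgroup $\Gamma$ of an $L$-definable group $G$ is \emph{dense} if $G$ is a hull of $\Gamma$.

\begin{Proposition}\label{envelope}
Let $\Gamma$ be a $\Delta$-definable group, contained in a sort, whose operations are restrictions of $L$-definable maps. Then there is an isomorphism $\lambda$ from $\Gamma$ onto a dense subgroup of an $L$-definable group $G$, such that $\lambda$ and $\lambda^{-1}$ are restrictions of $L$-definable maps. If $\Gamma$ is real, then over any model $G$ is $L$-definably isomorphic to a real group.
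\end{Proposition}
\begin{proof}
Write $yz$ and $y^{-1}$ for the given $L$-definable maps. Let $Y$ be a hull of $\Gamma$, and let $d=\dim Y$. The set $\widetilde\Gamma$ contains the generic points of $Y$ and is closed under inversion. By Corollary \ref{transfer}, independent elements of $\widetilde\Gamma$ are jointly conjugate to elements of $\Gamma$, so they satisfy all group identities. In particular, if $a\in\widetilde\Gamma$ and $y$ is generic in $Y$ over $B\ni a$, then $ay$ is generic in $Y$ over $B$.

Consider the maps $f$, $L$-definable over some finite $B$, such that for all $(y,z)$ generic in $Y^2$ over $B$,
\begin{equation}\label{left}
f(y)\text{ is generic in $Y$ over $B$},\qquad f(yz)=f(y)z.
\end{equation}
Identify two such maps if they agree at all points of $Y$ generic over the parameters of both. Let $G$ be the set of resulting germs. It is closed under composition. For $a\in\widetilde\Gamma$ it contains the germ $\lambda_a$ of $y\mapsto ay$, and $\lambda_{a^{-1}}$ is inverse to $\lambda_a$.

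Let $f$ satisfy \eqref{left}, and let $(y,w)$ be generic over $B$. Then $z=y^{-1}w$ is generic over $By$, and $yz=w$. So $f(w)=f(y)(y^{-1}w)$, that is,
\begin{equation}\label{two}
f=\lambda_{f(y)}\lambda_{y^{-1}}\quad\text{as germs.}
\end{equation}
Hence $G$ is a group.

Put $f_{a,b}(y)=a(by)$. Let $D$ be the set of pairs $(a,b)$ such that, for all $(y,z)$ generic over $(a,b)$,
$$f_{a,b}(y)\in Y,\qquad f_{b^{-1},a^{-1}}(f_{a,b}(y))=y,\qquad f_{a,b}(yz)=f_{a,b}(y)z.$$
The set $D$ is $L$-definable and contains $\widetilde\Gamma\times\widetilde\Gamma$. For $(a,b)\in D$ the map $f_{a,b}$ satisfies \eqref{left}. By \eqref{two}, $G$ is the quotient of $D$ by equality of germs. Equality and composition of germs are $L$-definable, so $G$ is an $L$-definable group.

Let $Y^*$ be the set of $a$ such that $y\mapsto ay$ has its germ $\lambda_a$ in $G$, and $(ay)y^{-1}=a$ for all $y$ generic over $a$. This is an $L$-definable set containing $\widetilde\Gamma$. The map $\lambda:a\mapsto\lambda_a$ is an $L$-definable injection of $Y^*$ into $G$. It is a homomorphism on $\Gamma$, because a point of $Y$ generic over $g,h\in\Gamma$ is conjugate over $g,h$ to a point of $\Gamma$.

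Next we prove density. Let $f\in G$ and let $y$ be generic in $Y$ over $f$. By extension, $f$ has a representative over whose parameters $y$ is generic. So \eqref{two} gives $f\lambda_y=\lambda_z$ for some generic $z\in Y$. Hence $\dim(f)=\dim(f/y)\le d$, and therefore $\dim G=d$. If $f$ is generic in $G$, then $f'=f\lambda_y^{-1}$ is independent from $y$. By the same argument, $f=f'\lambda_y$ equals $\lambda_z$ for some generic $z\in Y$. So $f$ is conjugate to a point of $\lambda(\Gamma)$.

Finally suppose $\Gamma$ is real, so that $Y^*$ is real. Take independent generic points $t_0,\dots,t_d$ of $G$. Any $f\in G$ has dimension at most $d$, so it is independent from some $t_j$. Then $t_j^{-1}f$ is generic, and so lies in $\lambda(Y^*)$. Thus $d+1$ translates of $\lambda(Y^*)$ cover $G$. Translates with this property can be found in any model. They give an $L$-definable bijection between $G$ and a subset of $\{0,\dots,d\}\times Y^*$.
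\end{proof}

\begin{Lemma}\label{closure}
Let $\Gamma$ be a $\Delta$-definable subgroup of an $L$-definable group $G$.
\begin{itemize}
\item[(i)] $\Gamma$ is dense in an $L$-definable subgroup $\overline\Gamma$ of $G$. This subgroup lies in every subgroup that contains $\Gamma$ and is $L$-definable with parameters.
\item[(ii)] Let $j:\Gamma_0\to G$ be a $\Delta$-definable homomorphism, and let $\Lambda\le\Gamma_0$ be of the form $j^{-1}(X)$ with $X$ $L$-definable. Then $\Lambda=j^{-1}(\overline{j\Lambda})$.
\item[(iii)] Let $f$ be a homomorphism from $\Gamma$ to an $L$-definable group $G'$, and suppose $f$ is the restriction of an $L$-definable map. Then $f$ extends uniquely to an $L$-definable homomorphism $\overline\Gamma\to G'$.
\end{itemize}
\end{Lemma}
\begin{proof}
(i) Let $Y\subseteq G$ be a hull of $\Gamma$, of dimension $d$, and put
$$\overline\Gamma=\{g\in G:\dim(gY\triangle Y)<d\}.$$
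This is an $L$-definable subgroup. It contains $\widetilde\Gamma$, by the first paragraph of the preceding proof. Let $g$ be generic in $\overline\Gamma$, and let $y$ be generic in $Y$ over $g$. Then $gy\in Y$, so
$$d\le\dim\overline\Gamma=\dim(g/y)=\dim(gy/y)\le d.$$
Thus $gy$ and $y$ are independent generic points of $Y$, and $g=(gy)y^{-1}\in\widetilde\Gamma$. This proves density.

A subgroup that is $L$-definable over $B$ and contains $\Gamma$ contains every point of $\overline\Gamma$ generic over $B$, by Proposition \ref{basic}(ii). Every element of $\overline\Gamma$ is a product of two such points.

(ii) Suppose $j(g)\in\overline{j\Lambda}$. By Proposition \ref{basic}(ii), choose $x\in\Lambda$ with $j(x)$ generic in $\overline{j\Lambda}$ over $j(g)$. Then $j(gx)$ is generic, so it is conjugate to a point of $j\Lambda\subseteq X$. Hence $j(gx)\in X$. So $gx\in\Lambda$, and $g\in\Lambda$.

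(iii) Apply (i) to the graph of $f$, obtaining a subgroup $R\le\overline\Gamma\times G'$ that projects onto $\overline\Gamma$. The generic points of $R$ have the form $(y,f(y))$. If $(1,z)\in R$ and $(y,f(y))$ is generic over $z$, then $(y,zf(y))$ is generic too, so $z=1$. Thus $R$ is the graph of a homomorphism. Uniqueness follows from (i).
\end{proof}

\begin{Definition}
Let $G$ be an $L$-definable group and $n<\omega$. By Lemma \ref{chain}, Proposition \ref{envelope} applies to the group $\nabla_nG$. The resulting $L$-definable group is the \emph{$n$-th prolongation} $\tau_nG$, and we regard $\nabla_n$ as a homomorphism $G\to\tau_nG$. We write $\tau G$ and $\nabla$ when $n=1$.
\end{Definition}

By Lemma \ref{closure}(iii), $\tau_nG$ is determined up to unique $L$-definable isomorphism, and $\nabla_ng\mapsto g$ extends to an $L$-definable projection $\tau_nG\to G$.

\begin{Remark}
{\em Suppose $G$ is definable in case (B), or is the Zariski dense group of $\U$-points of an algebraic group. Then $\tau G$ is the fibre product over $G$ of the usual prolongations with respect to the $\partial_i$ (see \cite{PPP2}). By uniqueness, one need only check that $\nabla G$ is dense in that fibre product. In local coordinates, a generic point of it is an independent tuple $(x,u_1,\dots,u_\ell)$. Set $\partial_i'x=u_i$ and $\partial_j'u_i=0$, and apply Lemma \ref{amalg}.}
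\end{Remark}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\U$ to be an elementary extension of $K$, and let $k\subseteq K$ be a definably closed set over which $\Gamma$ is defined. By Theorem \ref{EI} we may assume that $\Gamma$ lies in a sort. By Propositions \ref{normal} and \ref{envelope} we may then assume that $\Gamma$ is a dense subgroup of an $L$-definable group $G$. It has order at most $1$, because $\lambda$ and its inverse are given by $L$-definable maps, and such bijections preserve this property by Lemma \ref{chain}. In the situation of (ii) we take $k=K$, and the same propositions allow us to take $G$ real.

Thus $\Gamma=\nabla^{-1}(X)$ for an $L$-definable $X\subseteq\tau G$. Put $H=\overline{\nabla\Gamma}$. Lemma \ref{closure}(ii) gives $\Gamma=\{g\in G:\nabla g\in H\}$. The projection of $H$ is an $L$-definable subgroup containing $\Gamma$, so it equals $G$ by Lemma \ref{closure}(i).
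\end{proof}

\begin{Corollary}\label{homs}
Let $G$ and $G'$ be $L$-definable groups, let $\Gamma\le G$ be $\Delta$-definable, and let $f:\Gamma\to G'$ be a $\Delta$-definable homomorphism. For all large $n$ there are an $L$-definable subgroup $H_n\le\tau_nG$ and an $L$-definable homomorphism $\bar f:H_n\to G'$ such that $\Gamma=\nabla_n^{-1}(H_n)$ and $f=\bar f\circ\nabla_n$.
\end{Corollary}
\begin{proof}
Take $n$ so large that $\Gamma$ has order at most $n$ and $f(g)$ is an $L$-definable function of $\nabla_ng$. Put $H_n=\overline{\nabla_n\Gamma}$ and apply Lemma \ref{closure}(ii) and (iii).
\end{proof}

\begin{Remark}
{\em The hypothesis of Theorem \ref{main}(ii) cannot be dropped. The value group of an algebraically closed nontrivially valued field is infinite and has dimension $0$. By Proposition \ref{basic}(iii), every $\Delta$-definable map from it to a real sort takes its values in $\acl(k)$, and so has finite image.}
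\end{Remark}

\section{Interpretable fields}

We are now in case (B) with one derivation $\partial$, which we extend to $\U[i]$. We use the fact that an $L$-definable group carries a definable $C^1$-group structure for which all definable endomorphisms are $C^1$ \cite{Pillay88,OPP}. The device of differentiating the multiplication maps comes from \cite{OPP}.

\begin{proof}[Proof of Theorem \ref{fields}]
Work in $\U$ over $k=K$, and write $C$ for the constants of $\U$. Let $F$ be an infinite interpretable field. By Theorem \ref{main} and elimination of imaginaries for $T$, the group $F^+\rtimes F^\times$ embeds in a real $L$-definable group. Let $A=\overline{F^+}$. It is infinite, so $d=\dim A>0$.

By the minimality statement in Lemma \ref{closure}(i), $A$ is abelian and is normalized by $F^\times$. Let $\rho(a)$ be conjugation by $a$ on $A$, and put $\rho(0)=0$. The endomorphisms $\rho(a+b)$ and $\rho(a)+\rho(b)$ agree on $F^+$, hence on $A$. Taking differentials at the identity gives a $\Delta$-definable unital ring homomorphism $F\to M_d(\U)$. Its image spans a finite-dimensional commutative $\U$-algebra, which has $\U$ or $\U[i]$ as a quotient. So we may assume that $F$ is a $\Delta$-definable subfield of $\U[i]$.

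Suppose $F$ has order at most $n$, where $n\ge1$. Consider the ring homomorphism
$$j:\U[i]\to R=\U[i][\epsilon]/(\epsilon^{n+1}),\qquad j(z)=\sum_{l\le n}\frac{\partial^lz}{l!}\,\epsilon^l.$$
By Lemma \ref{closure}(ii), $F=j^{-1}(H)$, where $H=\overline{jF}$ is computed in $(R,+)$. By Lemma \ref{closure}(i), $H$ is stable under multiplication by $jF$, and then under multiplication by $H$. The set $\{t\in\U:tH\subseteq H\}$ is a nonzero $L$-definable subgroup of $(\U,+)$, so it equals $\U$. Thus $H$ is a $\U$-subalgebra of $R$.

Let $E$ be the image of $H$ modulo $\epsilon$, so that $F\subseteq E$. If $E=\U$, then $H\subseteq\U[\epsilon]/(\epsilon^{n+1})$ by minimality. Otherwise $E=\U[i]$. In that case a square root of $-1$ lifts from $E$ to $H$, because the kernel is nilpotent. The only square roots of $-1$ in $R$ are $\pm i$, so $i\in H$. In both cases
$$E\subseteq H\subseteq E[\epsilon]/(\epsilon^{n+1}),$$
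and in particular $F$ contains all constants of $E$.

If every element of $F$ is constant, then $F$ is $C$ or $C[i]$. Otherwise take $z\in F$ with $\partial z\ne0$. Then $j(z)-z\in H$ generates $E[\epsilon]/(\epsilon^{n+1})$ as an $E$-algebra. So $H$ is this whole algebra, and $F=E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CKP} P. Cubides Kovacsics and F. Point, Topological fields with a generic derivation, Ann. Pure Appl. Logic 174 (2023).

\bibitem{FK} A. Fornasiero and E. Kaplan, Generic derivations on o-minimal structures, J. Math. Log. 21 (2021), 2150007.

\bibitem{FKM} A. Fornasiero, E. Kaplan and A. Matthews, Geometric fields, ranks, and generic derivations, arXiv:2605.22725.

\bibitem{FT} A. Fornasiero and G. Terzo, Generic derivations on algebraically bounded structures, J. Symbolic Logic.

\bibitem{FT2} A. Fornasiero and G. Terzo, Generic derivations on algebraically bounded structures II, preprint, 2025.

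\bibitem{Gagelman} J. Gagelman, Stability in geometric theories, Ann. Pure Appl. Logic 132 (2005), 313--326.

\bibitem{HRK} E. Hrushovski and S. Rideau-Kikuchi, Valued fields, metastable groups, Selecta Math. 25 (2019), paper no. 47.

\bibitem{JY} W. Johnson and J. Ye, A note on geometric theories of fields, arXiv:2208.00586.

\bibitem{OPP} M. Otero, Y. Peterzil and A. Pillay, On groups and rings definable in o-minimal expansions of real closed fields, Bull. London Math. Soc. 28 (1996), 7--14.

\bibitem{PPP} Y. Peterzil, A. Pillay and F. Point, On definable groups in real closed fields with a generic derivation, and related structures, arXiv:2208.08293.

\bibitem{PPP2} Y. Peterzil, A. Pillay and F. Point, On definable groups and $D$-groups in certain fields with a generic derivation, Canad. J. Math. 77 (2025), 459--480.

\bibitem{Pillay88} A. Pillay, On groups and fields definable in o-minimal structures, J. Pure Appl. Algebra 53 (1988), 239--255.

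\bibitem{Pillay97} A. Pillay, Some foundational questions concerning differential algebraic groups, Pacific J. Math. 179 (1997), 179--200.

\bibitem{PPR} A. Pillay, F. Point and S. Rideau-Kikuchi, On groups definable in geometric fields with generic derivations, arXiv:2503.13242.

\bibitem{Point} F. Point, On definable groups in dp-minimal topological fields equipped with a generic derivation, arXiv:2505.07044.

\bibitem{Weil} A. Weil, On algebraic groups of transformations, Amer. J. Math. 77 (1955), 355--391.

\end{thebibliography}
\end{document}
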